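\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZd}{\mathbb{Z}^{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\setminus}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}

\begin{document}

\title[Separated Occurrence by Sequential Sampling]
{Separated-Occurrence Inequalities\\ by Sequential Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alexander's inequality $P(A \circ_r B) \leq (1 + e^{-\ep r})P(A)P(B)$ for monotone events occurring on random sets at distance $r$ in a dependent percolation model. The configuration is generated one bond at a time from independent uniform variables, and the van den Berg-Kesten inequality is applied to those variables. The proof uses no ratio mixing theorem, and it removes the geometric hypothesis of filling-compatibility. It applies to FK models and, given a one-site mixing bound, to Ising models.
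\end{abstract}
\maketitle

\section{Introduction and Preliminaries} \label{S:intro}

We first describe the result and the method, leaving the definitions for later in this section. In independent percolation, the probability that two increasing events $A$ and $B$ occur on disjoint sets of bonds is at most $P(A)P(B)$. This is the inequality of van den Berg and Kesten \cite{vdBK}. It fails for positively correlated models such as the Fortuin-Kasteleyn (FK) model. Alexander \cite{Al02} showed that it survives, up to a factor exponentially close to 1, if the two sets are required to be far apart and the model has suitable exponential decay. The sets may depend on the configuration, and the error is multiplicative, so the result has content even for very unlikely events. Van den Berg and Gandolfi \cite{vdBG} later found an exact inequality for the Ising model under a different requirement, namely that no spin cluster meets both sets.

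The proof in \cite{Al02} carries out the bond-splitting argument of \cite{vdBK}, \cite{vdBF} inside the dependent model. This calls for mixing estimates for every partially split measure. Those estimates rest on the ratio strong mixing theory of \cite{Al98}, \cite{Al04}, and on a hypothesis, filling-compatibility, which controls the shape of the split region at every stage.

Here we pass to independent variables at the outset. We write the configuration as $\omega = f(U)$, where $U$ is a family of independent uniform variables and $f$ is increasing. Suppose $A$ and $B$ occur on distant sets. We show that, with conditional probability close to 1, the variables near each set are enough to produce the open bonds of that set. Then $f^{-1}(A)$ and $f^{-1}(B)$ occur disjointly, and the classical inequality finishes the proof. The conditional probability is controlled by two union bounds, both relying on the fact that separated occurrence places no constraint on the gap between the sets.

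Several ingredients are borrowed. The map $f$ is the standard sequential sampler, which Duminil-Copin, Raoufi and Tassion \cite{DRT} combined with the Harris inequality to extend a different product-measure inequality to monotonic measures. Using monotonicity to show that a coding is nearly local is the method of \cite{vdBS}, \cite{HS}. Lemma \ref{L:influence} uses the familiar comparison of boundary conditions through the boundary cluster (\cite{Ne}, \cite{AC}; see \cite{vdBM} for Markov fields). The use of the unconstrained gap comes from \cite{Al02}, and our functions $\phi_{z,K}$ are versions of the ones used there to define connection-inducing regions. What we add is the transfer to a product space with an error that is small relative to $P(A \circ_r B)$. No result of \cite{Al02} is used in the proofs.

We now give the definitions. To treat bonds and spins together, let $S$ be the vertex set of a finite graph, with graph distance $\rho$, and call its elements \emph{cells}. In a configuration $\omega \in \{0,1\}^S$ a cell $e$ is \emph{open} if $\omega_e = 1$ and \emph{closed} otherwise. We write $z \lra Y$ if a path of open cells leads from $z$ to a cell of $Y$. For $X \subset S$ put
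\[
  X(k) = \{ z \in S: \rho(z,X) < k \},
\]
and let $\mG_X$ be the class of events determined by $\omega_X$. For a vector $u$ indexed by $S$, $u^X$ denotes the vector equal to $u$ on $X$ and to 0 elsewhere. An event is \emph{monotone} if it is increasing or decreasing. An event $A$ \emph{occurs on} $X$ in $\omega$ if $A$ contains every configuration that agrees with $\omega$ on $X$. We let $A \circ_k^{\rho} B$ be the event that $A$ and $B$ occur on some sets $E$ and $F$, respectively, with $\rho(E,F) \geq k$.

For a probability measure $P$ on $\{0,1\}^S$, sets $W,K \subset S$, a configuration $\sigma$ and $i \in \{0,1\}$, write
\[
  P_W^i = P(\cdot \mid \omega = i \text{ off } W), \qquad
  P_W^i(\cdot \mid \sigma_K) = P_W^i(\cdot \mid \omega = \sigma \text{ on } K \cap W).
\]
These are measures on all of $\{0,1\}^S$. The \emph{FKG lattice condition} is the inequality $P(\sigma \vee \tau)P(\sigma \wedge \tau) \geq P(\sigma)P(\tau)$ for all $\sigma,\tau$. If a strictly positive $P$ satisfies it, then increasing events are positively correlated, and $P(\cdot \mid \omega_K = \sigma_K)$ is stochastically increasing in $\sigma$ (\cite{Ho}; see \cite[Section 2.2]{Gr}). Averaging over the cells outside $W$ gives, for every nonempty $T \in \mG_{S \bs W}$,
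\begin{equation} \label{E:mono}
  P_W^0(\cdot \mid \sigma_K) \ \preceq\
  P\bigl(\cdot \mid T \cap \{\omega = \sigma \text{ on } K \cap W\}\bigr) \ \preceq\
  P_W^1(\cdot \mid \sigma_K),
\end{equation}
where $\preceq$ is stochastic domination. We also use Harris's inequality \cite{Ha}, that increasing events are positively correlated under a product measure on $[0,1]^S$.

We say $P$ has the \emph{Markov property for blocking sets} if, whenever $S$ is partitioned into $X,Y,Z$ with no cell of $X$ adjacent to a cell of $Z$, the configurations $\omega_X$ and $\omega_Z$ are independent given that all cells of $Y$ are closed. If this independence holds given any configuration on $Y$, then $P$ is a \emph{Markov field}.

For bond percolation on a finite set $\mR$ of nearest-neighbor bonds of $\ZZd$, the cells are the bonds of $\mR$, two being adjacent when they share an endpoint. The Markov property for blocking sets is then the one in \cite{Al02}. That paper measures distance by $d_{\mR}(x,y)$, the length of a shortest lattice path in $\mR$ between sites $x$ and $y$. The distance between sets of bonds is the distance between their sets of endpoints, so that
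\begin{equation} \label{E:metrics}
  d_{\mR}(b,b') \leq \rho(b,b') \leq d_{\mR}(b,b') + 1 \qquad \text{for } b,b' \in \mR.
\end{equation}
The event $A \circ_r B$ is defined like $A \circ_r^{\rho} B$, with $d_{\mR}$ in place of $\rho$. Let $\mD^r(\mR) = \{b \in \mR: d_{\mR}(b,\mD) \leq r\}$, and let $B_{\mR}(x,s)$ be the set of bonds of $\mR$ with both endpoints within $d_{\mR}$-distance $s$ of $x$.

We say $P$ has $(c,C,\lambda)$-\emph{decay} if, for every site $x$ of $\mR$ and every $s \geq 1$, there is a set $\mN$ with $B_{\mR}(x,s/c) \subset \mN \subset B_{\mR}(x,s)$ such that
\begin{equation} \label{E:decay}
  P_{\mN}^1(\text{an open path in } \mN \text{ joins } x \text{ to } y)
  \leq Ce^{-\lambda d_{\mR}(x,y)} \quad \text{for all } y.
\end{equation}

\section{Specific Models}

The \emph{FK model} on $\mR$ with parameters $0<p<1$ and $q \geq 1$ gives a configuration the weight
\[
  \prod_{\Gamma} \Bigl( \frac{p}{1-p} \Bigr)^{b(\Gamma)} w(\Gamma).
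\]
The product is over the open clusters $\Gamma$, including isolated sites, and $b(\Gamma)$ counts the bonds of $\Gamma$. With free boundary, $w(\Gamma) = q$. If $q$ is an integer and there are external fields $0 = h_1 \geq \dots \geq h_q$, then $w(\Gamma) = \sum_j e^{h_j s(\Gamma)}$, where $s(\Gamma)$ counts sites. With wired boundary, $w(\Gamma)$ is changed to 1 for clusters containing an endpoint of a bond outside $\mR$.

All these measures satisfy the FKG lattice condition, and for each of them the restriction of $P_{\mN}^1$ to $\mN$ is dominated by the wired measure on $\mN$ (\cite{Gr}, \cite{BBCK}). They have the Markov property for blocking sets, because the weight is a product over clusters and no cluster crosses a closed blocking set.

Suppose there are no external fields and $p$ is below the critical point $p_c(q,d)$. The wired measures on large boxes converge to the unique infinite-volume FK measure. By \cite[Theorem 1.2]{DRT}, there is $\lambda > 0$ such that the wired measure $P_{m,w}$ on the ball of radius $m$ about 0, in the graph distance of $\ZZd$, satisfies
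\begin{equation} \label{E:sharp}
  P_{m,w}(0 \text{ is connected to the boundary of the ball}) \leq e^{-\lambda m}
  \quad \text{for all } m.
\end{equation}

For the ferromagnetic \emph{Ising model} $\mu_{\Lambda,\eta}$ on a finite $\Lambda \subset \ZZd$, with inverse temperature $\beta$, field $h$ and boundary condition $\eta$, the cells are the sites of $\Lambda$ with nearest-neighbor adjacency. We identify spins $+,-$ with $1,0$. This measure is a Markov field satisfying the FKG lattice condition. It has \emph{bounded energy}: for some $p_0 = p_0(d,\beta,h) > 0$, each cell takes each value with probability at least $p_0$ given all the other cells.

\section{Statements of Main Theorems}

The proofs are in Section \ref{S:proofs}. We begin with the main theorem of \cite{Al02}, under fewer hypotheses.

\begin{theorem} \label{T:main}
Given $d$, $c > 1$ and $C,\lambda > 0$, there exist $c_1,\ep_1 > 0$ with the following property. Let $\mR$ be a finite set of bonds of $\ZZd$, and let $P$ be a probability measure on $\{0,1\}^{\mR}$ giving positive mass to the all-open and all-closed configurations. Suppose $P$ satisfies the FKG lattice condition and has the Markov property for blocking sets and $(c,C,\lambda)$-decay. Then
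\[
  P(A \circ_r B) \leq (1 + e^{-\ep_1 r})P(A)P(B)
\]
whenever $\mD^r(\mR) \subset \mV \subset \mR$, $|\mV| \geq 2$, $r \geq c_1 \log |\mV|$, and $A \in \mG_{\mR}$, $B \in \mG_{\mD}$ are monotone.
\end{theorem}

This contains \cite[Theorem 3.1]{Al02}, which concerns a family $\mathfrak{M}$ of measures. Each member of that family is assumed to satisfy the FKG lattice condition and the Markov property for blocking sets. The hypotheses there condition on the two constant configurations, so both have positive mass. The neighborhood collection $\mathfrak{N}$ supplies the sets $\mN$. Since $d_{\mN} \geq d_{\mR}$, the uniform exponential decay assumed for $\mathfrak{M}_w^+(\mathfrak{N},\mathfrak{R})$ gives (\ref{E:decay}), with $c,C,\lambda$ common to the family. The other two hypotheses, filling-compatibility and the Markov property for $\mathfrak{M}^+(\mathfrak{S},\mathfrak{R})$, are not needed.

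In particular, Theorem \ref{T:main} applies to free and wired FK measures, with or without fields, whenever the wired measures on the sets $\mN$ have uniform exponential decay. This is the setting of \cite[Theorems 3.2(i) and 3.4]{Al02}.

We deduce Theorem \ref{T:main} from an explicit inequality valid on every finite graph.

\begin{theorem} \label{T:graph}
Let $P$ be a strictly positive probability measure on $\{0,1\}^S$ satisfying the FKG lattice condition. Let $\ell \geq 1$ be an integer and $D \subset S$, and put
\[
  V = D(8\ell), \qquad \Delta_z = \{ y \in S: \rho(y,z) < \ell \}.
\]
Suppose that, for some $\delta \geq 0$, one of the following holds.

(a) $P$ has the Markov property for blocking sets, and $P_{\Delta_z}^1(z \lra S \bs \Delta_z) \leq \delta$ for all $z \in V$.

(b) $P$ is a Markov field having bounded energy with constant $p_0$, and $P_{\Delta_z}^1(\omega_z = 1) - P_{\Delta_z}^0(\omega_z = 1) \leq p_0\delta$ for all $z \in V$.

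\noindent Then for all monotone $A \in \mG_S$ and $B \in \mG_D$,
\[
  \bigl(1 - |V|^2\delta\bigr)\, P(A \circ_{8\ell}^{\rho} B) \leq P(A)P(B).
\]
\end{theorem}

The last two theorems are further applications. Decay is required only near $D$, so (\ref{E:sharp}) is enough to cover the whole subcritical phase in infinite volume.

\begin{theorem} \label{T:FK}
Let $P$ be the FK measure on $\ZZd$ without fields, with $d \geq 2$, $q \geq 1$ and $0 < p < p_c(q,d)$. There exist $c_2,\ep_2 > 0$ such that
\[
  P(A \circ_r B) \leq (1 + e^{-\ep_2 r})P(A)P(B)
\]
for every finite set $\mD$ of at least two bonds, every $r \geq c_2 \log |\mD|$, and all measurable monotone events $A,B$ with $B \in \mG_{\mD}$.
\end{theorem}

\begin{theorem} \label{T:Ising}
Given $d,\beta,h$ and $C,\lambda > 0$, there exist $c_3,\ep_3 > 0$ with the following property. Suppose $\mu = \mu_{\Lambda,\eta}$ satisfies
\begin{equation} \label{E:onesite}
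  \mu_{\Delta_z}^1(\omega_z = 1) - \mu_{\Delta_z}^0(\omega_z = 1) \leq Ce^{-\lambda \ell}
  \quad \text{for all } z \in \Lambda,\ \ell \geq 1.
\end{equation}
Then
\[
  \mu(A \circ_r^{\rho} B) \leq (1 + e^{-\ep_3 r})\mu(A)\mu(B)
\]
whenever $D(r) \subset \Theta \subset \Lambda$, $|\Theta| \geq 2$, $r \geq c_3 \log |\Theta|$, and $A \in \mG_{\Lambda}$, $B \in \mG_D$ are monotone.
\end{theorem}

The proofs of the Ising theorems \cite[Theorems 3.7 and 3.8]{Al02} start from the ratio strong mixing property, obtained from \cite{Al04}. Condition (\ref{E:onesite}) follows from that property for the pair of sets $\{z\}$ and $\Lambda \bs \Delta_z$. We do not reprove this Ising input. Nor do we revisit the planar extension to general FK boundary conditions in \cite[Theorem 3.6]{Al02}, which is deduced there from the free-boundary case by a separate argument.

\section{Proofs} \label{S:proofs}

We first prove Theorem \ref{T:graph}, and use its notation. The following lemma is the only place where (a) or (b) enters. It bounds the relative influence of distant cells on a cell $e$ by a sum of local terms, each of small mean whatever happens away from it.

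\begin{lemma} \label{L:influence}
Under (a) or (b),
\begin{equation} \label{E:weak}
  P_{\Delta_z}^1(\omega_z = 1) - P_{\Delta_z}^0(\omega_z = 1) \leq \delta
  \quad \text{for all } z \in V.
\end{equation}
Moreover there are functions $\phi_{z,K} \geq 0$ on $\{0,1\}^S$, for $z \in S$ and $K \subset S$, such that
\begin{equation} \label{E:mean}
  \int_T \phi_{z,K} \, dP \leq \delta P(T)
  \quad \text{for all } z \in V,\ T \in \mG_{S \bs \Delta_z},
\end{equation}
and such that for all $X \subset S$, $e \in X(\ell) \bs K$, $\sigma \in \{0,1\}^S$ and $i \in \{0,1\}$, with $W = X(3\ell)$,
\begin{equation} \label{E:ratio}
  1 - \frac{P_W^{1-i}(\omega_e = i \mid \sigma_K)}{P_W^{i}(\omega_e = i \mid \sigma_K)}
  \leq \sum_{z:\, \rho(z,X) = 2\ell} \phi_{z,K}(\sigma).
\end{equation}
\end{lemma}

Case (b) is needed only for the Ising model, and we postpone it to the end of the section.

\begin{proof}[Proof of Lemma \ref{L:influence} under (a)]
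For the moment let $W$ be any set of cells, let $e \in W \bs K$, and write $Q^i = P_W^i(\cdot \mid \sigma_K)$. Let $\Gamma = \{y: y \lra S \bs W\}$, let $\overline{\Gamma}$ consist of $\Gamma$ and its neighbors, and let $N$ be the event $\{e \notin \overline{\Gamma}\}$. Under $Q^1$ we have $S \bs W \subset \Gamma$, and specifying the value of $\Gamma$ amounts to requiring that $\Gamma$ be open and $\overline{\Gamma} \bs \Gamma$ closed. By the Markov property, the cells outside $\overline{\Gamma}$ then have the law they would have if all of $\overline{\Gamma}$ were closed. So on $N$, by (\ref{E:mono}),
\[
  Q^1(\omega_e = 1 \mid \Gamma) = P_{S \bs \overline{\Gamma}}^0(\omega_e = 1 \mid \sigma_K)
  \leq Q^0(\omega_e = 1).
\]
Averaging over $\Gamma$ gives
\begin{equation} \label{E:cluster}
  Q^1(\omega_e = 1, N) \leq Q^0(\omega_e = 1)Q^1(N), \qquad
  Q^1(\omega_e = 0, N) \geq Q^0(\omega_e = 0)Q^1(N).
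\end{equation}
Take $W = \Delta_z$, $K = \emptyset$ and $e = z$. The first inequality bounds the left side of (\ref{E:weak}) by $Q^1(\omega_z = 1, N^c) = Q^1(z \lra S \bs \Delta_z)$, which proves (\ref{E:weak}).

Now define
\[
  \phi_{z,K}(\sigma) = P_{\Delta_z}^1(z \lra S \bs \Delta_z \mid \sigma_K).
\]
This is an increasing function of $\sigma$. By (\ref{E:mono}) its mean given $T$ is at most its mean under $P_{\Delta_z}^1$, which is $P_{\Delta_z}^1(z \lra S \bs \Delta_z)$. This proves (\ref{E:mean}).

Finally take $W = X(3\ell)$ and $e \in X(\ell) \bs K$. By (\ref{E:cluster}), the left side of (\ref{E:ratio}) is at most $Q^1(N^c \mid \omega_e = 1)$ if $i = 1$, and at most $Q^1(N^c)$ if $i = 0$. On $N^c$ an open path runs from $e$ or a neighbor of $e$ to $S \bs W$. It passes through a cell $z$ with $\rho(z,X) = 2\ell$. For such $z$ we have $\Delta_z \subset W \bs \{e\}$, so the path shows that $z \lra S \bs \Delta_z$. By (\ref{E:mono}) this event has probability at most $\phi_{z,K}(\sigma)$ under both $Q^1$ and $Q^1(\cdot \mid \omega_e = 1)$. Summing over $z$ gives (\ref{E:ratio}).
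\end{proof}

Let $U = (U_e)_{e \in S}$ be independent uniform variables on $[0,1]$, under a measure $\PP$. We need the van den Berg-Kesten inequality for $U$, and we recall its proof by splitting (\cite{vdBK}, \cite{vdBF}).

\begin{lemma} \label{L:BK}
For increasing Borel sets $A',B' \subset [0,1]^S$,
\[
  \PP\bigl(U^W \in A' \text{ and } U^{S \bs W} \in B' \text{ for some } W \subset S\bigr)
  \leq \PP(U \in A')\,\PP(U \in B').
\]
\end{lemma}

\begin{proof}
Order $S$ and let $U'$ be an independent copy of $U$. Let $Y_k$ agree with $U'$ in the first $k$ coordinates and with $U$ in the rest, and let $G_k$ be the event that $U^W \in A'$ and $Y_k^{S \bs W} \in B'$ for some $W$. Let $e$ be the $k$th cell, and fix all variables except $U_e,U_e'$. Treating the sets $W \ni e$ and $W \not\ni e$ separately, we find increasing sets $I,J \subset [0,1]$ such that
\[
  G_{k-1} = \{U_e \in I \cup J\}, \qquad G_k = \{U_e \in I\} \cup \{U_e' \in J\}.
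\]
One of $I,J$ contains the other, so $\PP(G_{k-1}) \leq \PP(G_k)$. The event in the lemma is $G_0$, and $G_{|S|} \subset \{U \in A',\, U' \in B'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graph}]
If one event is increasing and the other decreasing, then $P(A \cap B) \leq P(A)P(B)$ and we are done. From here on we use only positivity, the lattice condition and the conclusions of Lemma \ref{L:influence}. All of these are preserved when the values 0 and 1 are exchanged, so we may assume $A$ and $B$ are increasing. Then $H = A \circ_{8\ell}^{\rho} B$ is increasing too.

\smallskip
\emph{The sampler.} Order $S$ so that the cells of $S \bs V$ come first, the order being otherwise arbitrary. Let $K_e$ be the set of predecessors of $e$, and let $p_e(\sigma) = P(\omega_e = 1 \mid \omega = \sigma \text{ on } K_e)$. For $u \in [0,1]^S$ define $\sigma = f(u)$ recursively by
\[
  \sigma_e = 1 \quad \text{if and only if} \quad u_e > 1 - p_e(\sigma).
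\]
Each $f^{-1}(\sigma)$ is a product of intervals, of volume $P(\sigma)$. Hence $\omega = f(U)$ has law $P$. Given $\omega = \sigma$, the $U_e$ are independent, and $U_e$ is uniform on $(1 - p_e(\sigma),1]$ if $\sigma_e = 1$. Since each $p_e$ is increasing, so is $f$.

The same rule with $P_W^0$ in place of $P$ produces a configuration $g(U)$ of law $P_W^0$. We have $g(U) \leq f(U^W)$ by induction along the order: $g(U)$ vanishes off $W$, and $P_W^0(\omega_e = 1 \mid \sigma_{K_e}) \leq p_e(\tau)$ for $e \in W$ and $\sigma \leq \tau$ on $K_e$, by (\ref{E:mono}). Therefore
\begin{equation} \label{E:lower}
  \PP\bigl(f(U^W)_e = 1\bigr) \geq P_W^0(\omega_e = 1).
\end{equation}

\smallskip
\emph{The gap.} For each $\sigma \in H$ fix sets $E = E(\sigma)$ and $F = F(\sigma)$, with $\rho(E,F) \geq 8\ell$, on which $A$ and $B$ occur in $\sigma$. Shrinking $F$ and enlarging $E$, we may assume that $F \subset D$ and $E = S \bs F(8\ell)$. Thus $S \bs V \subset E$, and $E(4\ell)$ is disjoint from $F(4\ell)$. Define
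\[
  H_z = \{ \sigma: \sigma^{S \bs \Delta_z} \in H \}.
\]
This is an increasing event in $\mG_{S \bs \Delta_z}$, and $H_z \subset H$. If $\sigma \in H$ and $X$ is $E$ or $F$, then
\begin{equation} \label{E:gap}
  \ell \leq \rho(z,X) < 3\ell \quad \text{implies} \quad
  z \in V, \quad \Delta_z \subset X(4\ell), \quad \sigma \in H_z.
\end{equation}
Indeed, for such $z$ the ball $\Delta_z$ lies in $X(4\ell) \bs X$, so it misses both $E$ and $F$.

\smallskip
\emph{Defects.} Suppose $\omega \in H$, and let $X$ be $E(\omega)$ or $F(\omega)$. Put
\[
  \xi = f\bigl(U^{X(4\ell)}\bigr) \leq \omega.
\]
If $\xi$ and $\omega$ differ somewhere on $X(3\ell)$, call the first cell $e \in X(3\ell)$ at which they differ a \emph{defect}. It is an \emph{inner} defect if $e \in X(\ell)$, and an \emph{outer} defect otherwise. At a defect, $\omega_e = 1$ and $\xi_e = 0$. Every defect lies in $V$. This is clear for $X = F$. For $X = E$, the vectors $U^{X(4\ell)}$ and $U$ agree on the initial segment $S \bs V$, and therefore so do $\xi$ and $\omega$.

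If neither choice of $X$ gives a defect, then $f(U^{E(4\ell)}) \in A$ and $f(U^{F(4\ell)}) \in B$. Lemma \ref{L:BK}, applied to $f^{-1}(A)$ and $f^{-1}(B)$, therefore yields
\begin{equation} \label{E:reduce}
  P(H) \leq P(A)P(B) + \sum_{e \in V} \PP(\omega \in H,\ e \text{ is a defect}).
\end{equation}
We fix $e \in V$ and show that its term is at most $|V|\delta P(H)$, which will prove the theorem.

\smallskip
\emph{Outer defects.} If $e$ is an outer defect, then by (\ref{E:gap}) we have $\omega \in H_e$, $\omega_e = 1$ and $f(U^{\Delta_e})_e \leq \xi_e = 0$. Since $f(U^{\Delta_e}) \leq \omega$, this has probability at most
\[
  \PP(\omega \in H_e,\ \omega_e = 1) - \PP\bigl(\omega \in H_e,\ f(U^{\Delta_e})_e = 1\bigr).
\]
By (\ref{E:mono}), the first term is at most $P(H_e)P_{\Delta_e}^1(\omega_e = 1)$. The two events in the second term are increasing in $U$. By Harris's inequality and (\ref{E:lower}), that term is at least $P(H_e)P_{\Delta_e}^0(\omega_e = 1)$. So (\ref{E:weak}) gives
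\begin{equation} \label{E:outer}
  \PP(\omega \in H,\ e \text{ is an outer defect}) \leq \delta P(H).
\end{equation}

\smallskip
\emph{Inner defects.} Condition on $\omega = \sigma$, where $\sigma \in H$. For $e$ to be an inner defect we need $\sigma_e = 1$ and $e \in X(\ell)$, and at most one $X \in \{E(\sigma),F(\sigma)\}$ has the latter property. Fix this $X$, and put $W = X(3\ell)$ and $K = K_e$. Condition further on $U_K$, which determines $\xi_K$. Then $e$ is a defect exactly when $\xi = \sigma$ on $K \cap W$ and $U_e \leq 1 - p_e(\xi)$. Suppose the first of these holds. As $U_e$ is uniform on $(1 - p_e(\sigma),1]$, the second has probability
\[
  1 - \frac{p_e(\xi)}{p_e(\sigma)}
  \ \leq\ 1 - \frac{P_W^0(\omega_e = 1 \mid \sigma_K)}{P_W^1(\omega_e = 1 \mid \sigma_K)}
  \ \leq \sum_{z:\, \rho(z,X) = 2\ell} \phi_{z,K}(\sigma),
\]
by (\ref{E:mono}) and (\ref{E:ratio}). By (\ref{E:gap}), every $z$ in this sum satisfies $z \in V \bs \{e\}$ and $\sigma \in H_z$. Averaging over $\sigma$ and using (\ref{E:mean}), we obtain
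\begin{equation} \label{E:inner}
  \PP(\omega \in H,\ e \text{ is an inner defect})
  \leq \sum_{z \in V \bs \{e\}} \int_{H_z} \phi_{z,K}\, dP
  \leq (|V| - 1)\delta P(H).
\end{equation}
Inserting (\ref{E:outer}) and (\ref{E:inner}) into (\ref{E:reduce}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $P$ is strictly positive. Take $S = \mR$, $D = \mD$ and $\ell = \lfloor r/8 \rfloor$. Since $|\mV| \geq 2$, we can make $r$ as large as we wish by the choice of $c_1$. By (\ref{E:metrics}), $V \subset \mV$ and $A \circ_r B \subset A \circ_{8\ell}^{\rho} B$.

Let $x$ be an endpoint of a bond $z$, let $\mN$ be as in (\ref{E:decay}) with $s = \ell - 2$, and let $m = \lfloor s/c \rfloor$. Then $B_{\mR}(x,m) \subset \mN \subset \Delta_z$. If $z \lra S \bs \Delta_z$, then an open path in $B_{\mR}(x,m)$ joins $x$ to one of the at most $(2m+1)^d$ sites $y$ with $d_{\mR}(x,y) = m$. Since $P_{\Delta_z}^1 \preceq P_{\mN}^1$, condition (a) holds with
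\[
  \delta = C(2m+1)^d e^{-\lambda m} \leq c_4 e^{-3\ep_1 r},
\]
where $c_4,\ep_1 > 0$ depend only on $d,c,C,\lambda$. For $c_1$ large, both $|\mV|^2$ and $2c_4$ are at most $e^{\ep_1 r}$, so $|V|^2\delta \leq \frac{1}{2}e^{-\ep_1 r}$. The result follows from Theorem \ref{T:graph}, because $(1 - t/2)^{-1} \leq 1 + t$ for $0 \leq t \leq 1$.

For general $P$, let $P_t$ be the law of $\omega \vee \zeta$, where $\zeta$ is an independent Bernoulli configuration of density $t \in (0,1)$. It is strictly positive, since $P$ charges the all-closed configuration. The joint law of $(\omega,\omega \vee \zeta)$ satisfies the lattice condition, and this condition passes to marginals by the four functions theorem \cite{AD}. A blocking set is closed in $\omega \vee \zeta$ exactly when it is closed in both $\omega$ and $\zeta$, so $P_t$ keeps the Markov property. Since $P$ charges the all-open configuration, the finitely many probabilities in (\ref{E:decay}) converge as $t \to 0$, and so $P_t$ has $(c,2C,\lambda)$-decay for small $t$. Apply the positive case to $P_t$ and let $t \to 0$.
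\end{proof}

\begin{proof}[Proof of Theorem \ref{T:FK}]
Suppose first that $A$ depends on finitely many bonds, so that $A \circ_r B$ does too. Apply Theorem \ref{T:graph}(a), with $\ell = \lfloor r/8 \rfloor$, to the wired measure on a box much larger than $\mD$ and $r$. For $z \in V$, the set $\Delta_z$ contains the bonds of the lattice ball of radius $\ell - 2$ about an endpoint of $z$. By (\ref{E:mono}) and (\ref{E:sharp}) we may take $\delta = e^{-\lambda(\ell - 2)}$. Also $|V| \leq c_5|\mD|r^d$, with $c_5$ depending only on $d$. The inequality follows as in the preceding proof, and it passes to the infinite-volume limit.

Now let $A$ be a general increasing event; the decreasing case is symmetric. There are increasing events $A_k$, each depending on finitely many bonds, with $P(A \,\triangle\, A_k) \to 0$. To find them, approximate $A$ from within by a compact set, whose upward closure is a decreasing limit of such events. The event $A \circ_r B$ is the union, over $\mF \subset \mD$, of the events $\{\omega^{\mE} \in A,\ B \text{ occurs on } \mF\}$, where $\mE$ is the cofinite set of bonds at distance at least $r$ from $\mF$. By bounded energy of the FK model, the law of $\omega^{\mE}$ has a bounded density with respect to $P$. Hence $P(A_k \circ_r B) \to P(A \circ_r B)$.
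\end{proof}

It remains to treat Markov fields.

\begin{proof}[Proof of Lemma \ref{L:influence} under (b)]
Inequality (\ref{E:weak}) is part of the hypothesis. Define
\[
  \phi_{z,K}(\sigma) = p_0^{-1}\bigl( P_{\Delta_z}^1(\omega_z = 1 \mid \sigma_K)
    - P_{\Delta_z}^0(\omega_z = 1 \mid \sigma_K) \bigr).
\]
Both probabilities are increasing in $\sigma$. By (\ref{E:mono}), given $T$ the first has mean at most $P_{\Delta_z}^1(\omega_z = 1)$ and the second has mean at least $P_{\Delta_z}^0(\omega_z = 1)$. This gives (\ref{E:mean}).

Let $Q^i = P_W^i(\cdot \mid \sigma_K)$ and $Z = \{z: \rho(z,X) = 2\ell\}$. In a monotone coupling of $Q^0$ and $Q^1$, the two configurations differ at $z \in Z$ with probability $Q^1(\omega_z = 1) - Q^0(\omega_z = 1)$, which is at most $p_0\phi_{z,K}(\sigma)$ by (\ref{E:mono}). Since $Z$ separates $e$ from $S \bs W$, the conditional law of $\omega_e$ given $\omega_Z$ is the same under $Q^0$ and $Q^1$. Therefore
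\[
  Q^1(\omega_e = 1) - Q^0(\omega_e = 1) \leq p_0 \sum_{z \in Z} \phi_{z,K}(\sigma).
\]
Dividing by $Q^i(\omega_e = i) \geq p_0$ gives (\ref{E:ratio}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ising}]
Apply Theorem \ref{T:graph}(b) with $\ell = \lfloor r/8 \rfloor$ and $\delta = Cp_0^{-1}e^{-\lambda \ell}$. Since $V \subset \Theta$, the constants can be chosen as in the proof of Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} Ahlswede, R. and Daykin, D.E., \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{Al98} Alexander, K.S., \emph{On weak mixing in lattice models}, Probab. Theory Rel. Fields \textbf{110} (1998), 441--471.

\bibitem{Al02} Alexander, K.S., \emph{Separated-occurrence inequalities for dependent percolation and Ising models}, arXiv:math/0210015 (2002).

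\bibitem{Al04} Alexander, K.S., \emph{Mixing properties and exponential decay for lattice systems in finite volumes}, Ann. Probab. \textbf{32} (2004), 441--487.

\bibitem{AC} Alexander, K.S. and Chayes, L., \emph{Non-perturbative criteria for Gibbsian uniqueness}, Commun. Math. Phys. \textbf{189} (1997), 447--464.

\bibitem{BBCK} Biskup, M., Borgs, C., Chayes, J.T. and Koteck\'y, R., \emph{Gibbs states of graphical representations of the Potts model with external fields}, J. Math. Phys. \textbf{41} (2000), 1170--1210.

\bibitem{DRT} Duminil-Copin, H., Raoufi, A. and Tassion, V., \emph{Sharp phase transition for the random-cluster and Potts models via decision trees}, Ann. of Math. \textbf{189} (2019), 75--99, arXiv:1705.03104.

\bibitem{Gr} Grimmett, G.R., \emph{The Random-Cluster Model}, Springer, Berlin (2006).

\bibitem{HS} Harel, M. and Spinka, Y., \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. \textbf{27} (2022), arXiv:1808.02333.

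\bibitem{Ha} Harris, T.E., \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Camb. Phil. Soc. \textbf{56} (1960), 13--20.

\bibitem{Ho} Holley, R., \emph{Remarks on the FKG inequalities}, Commun. Math. Phys. \textbf{36} (1974), 227--231.

\bibitem{Ne} Newman, C.M., \emph{Disordered Ising systems and random cluster representations}, in \emph{Probability and Phase Transition (Cambridge 1993)}, 247--260, Kluwer, Dordrecht (1994).

\bibitem{vdBF} van den Berg, J. and Fiebig, U., \emph{On a combinatorial conjecture concerning disjoint occurrences of events}, Ann. Probab. \textbf{15} (1987), 354--374.

\bibitem{vdBG} van den Berg, J. and Gandolfi, A., \emph{BK-type inequalities and generalized random-cluster representations}, Probab. Theory Rel. Fields \textbf{157} (2013), 157--181.

\bibitem{vdBK} van den Berg, J. and Kesten, H., \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

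\bibitem{vdBM} van den Berg, J. and Maes, C., \emph{Disagreement percolation in the study of Markov fields}, Ann. Probab. \textbf{22} (1994), 749--763.

\bibitem{vdBS} van den Berg, J. and Steif, J.E., \emph{On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab. \textbf{27} (1999), 1501--1522.

\end{thebibliography}
\end{document}
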